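# Existence of planar BCC fronts and of unbounded branches of localized BCCs in the 3D Brusselator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, near the point where its quadratic Landau coefficient vanishes, the 3D Brusselator has closed loops of steady planar fronts between body centered cubes (BCCs) and the homogeneous state, and between BCCs and tubes. Each loop generates an unbounded branch of localized BCC slabs. Such solutions were previously known from numerical continuation. The fronts do not sit at the Maxwell points of the cubic amplitude system: quadratic gradient terms displace them at leading order and compress the BCCs. The pinning interval is at most exponentially small. For generic, arbitrarily small polynomial perturbations of the kinetics it has positive length, so that the branches snake through infinitely many folds. For the unperturbed kinetics this positivity remains open.

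## 1 Introduction

When a Turing pattern coexists with a second state, an interface between the two can lock to the pattern. Pairs of locked interfaces give localized states, whose branches oscillate in parameter space; see the review [BHL26]. For ODEs, [BKLSW09, San25] derive such snaking from an assumed loop of fronts, and [BDL25] gives computer-assisted proofs in 1D examples. Beyond all order asymptotics predict the pinning width in 1D [CK09] and for hexagons [KC13]. In 2D, moving hexagon fronts are constructed in [DSSS03, HJ26], and a steady hexagon–roll connection is validated for amplitude equations in [BDLM15].

In 3D, Uecker and Wetzel [UW20] computed snaking branches of BCC fronts for the Brusselator
$$
\partial_tu_1=\Delta u_1-(B+1)u_1+u_1^2u_2+A,\qquad 
\partial_tu_2=(A/R)^2\Delta u_2+Bu_1-u_1^2u_2. \tag{1.1}
$$
They located these with the help of Maxwell points of the amplitude system of [CaK99]. We know of no existence proof for these fronts, and our aim is to give one.

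The state $u^*=(A,B/A)$ has a Turing bifurcation at $B_c=(1+R)^2$ with $k_c=\sqrt R$. We fix $A>0$, set
$$\varepsilon=1-R,\qquad \kappa=k_c/\sqrt2,\qquad \Omega=(0,\pi/\kappa)^2\times\mathbb R,$$
and impose Neumann conditions. By reflection, solutions on $\Omega$ are solutions on $\mathbb R^3$. The *background* is either $u^*$, called case (h), or a tube pattern independent of $x_3$, called case (t). As in [UW20], we keep the name BCC for body centered patterns whose vertical wave number $\tilde\kappa$ differs from $\kappa$.

**Theorem 1.1.** *In each case let $\mu_*,\theta_*,a_*,\rho_*$ be the constants from Lemma 2.1 (see Table 1). There are $c,C,\varepsilon_0>0$ such that the following holds for $0<\varepsilon<\varepsilon_0$.*

*(a) Fronts. There is an analytic family of steady states $u_\sigma$, $\sigma\in\mathbb R$, of (1.1) with $B=B_\infty(\sigma)$. They converge exponentially to the background as $x_3\to-\infty$, and to a BCC*
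$$u_1=A+4\varepsilon A\big[a_*\cos\kappa x_1\cos\kappa x_2+\sqrt{\rho_*}(\cos\kappa x_1+\cos\kappa x_2)\cos\tilde\kappa x_3\big]+O(\varepsilon^{3/2})$$
*as $x_3\to+\infty$. The state $u_{\sigma+\pi}$ is $u_\sigma$ translated by one layer. The functions $B_\infty$ and $\tilde\kappa$ are $\pi$-periodic in $\sigma$, and*
$$B_\infty=B_c+\mu_*\varepsilon^2+O(\varepsilon^{5/2}),\qquad \tilde\kappa/\kappa=1+\theta_*\varepsilon+O(\varepsilon^{3/2}).$$

*(b) Localized BCCs. There is an analytic curve of steady states with $B=B(\sigma)$, $\sigma\ge C/\varepsilon$, which are even in $x_3$ and converge to the background as $|x_3|\to\infty$. They contain a BCC slab of half-length about $\sigma/\tilde\kappa$, and*
$$|B(\sigma)-B_\infty(\sigma)|\le Ce^{-c\varepsilon\sigma}.$$

*(c) Width. The width $W=\max B_\infty-\min B_\infty$ satisfies $W\le Ce^{-c/\varepsilon}$. If $W>0$, the curve in (b) snakes: for large $\sigma$ it has at least two folds per period, and each $B\in(\min B_\infty,\max B_\infty)$ carries infinitely many slabs.*

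*(d) Generic snaking. Add an $\mathbb R^2$-valued polynomial $q(u)$ of degree at most $n$ to the right side of (1.1). For each $\varepsilon$ and all large $n$ there is a ball around $q=0$ in which (a)–(c) persist, with the perturbed background, and in which $W>0$ outside a proper analytic subset.*

**Table 1.** The front constants, and the limit as $\varepsilon\to0$ of $(B-B_c)/\varepsilon^2$ at the Maxwell points of [UW20].

| case | Maxwell value | $\mu_*$ | $\theta_*$ |
|---|---|---|---|
| (h) | $-64/405$ | $-1/4<\mu_*<-64/405$ | $0<\theta_*<3/20$ |
| (t) | $(112+48\sqrt6)/45<5.11$ | $288/49<\mu_*<6$ | $1<\theta_*<2/\sqrt3$ |

**Remark 1.2.** We do not prove that $q=0$ lies outside the exceptional set in (d). Parts (a), (b) and the bound in (c) hold for the unperturbed Brusselator without further hypotheses.

Nonvariational quadratic gradient terms are known from the formal theory of 2D Brusselator hexagons [PP01]. The far-field/core decomposition in §3 is in the spirit of [LS17]. The complex shift behind (c) follows Fiedler and Scheurle [FS96], who also study the genericity of positive splitting for rapidly forced ODEs.

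## 2 The amplitude formalism

### 2.1 Derivation of the amplitude system

Put $u_1=A(1+w)$, $u_2=(B+v)/A$, $\Delta=R\hat\Delta$ and $N=(1+w)^2v+Bw(1+w)$. Steady states satisfy $R\hat\Delta w-w+N=0$ and $\hat\Delta v=RN$. With $p=-Rw-v/R$ and $h=p-w$, this is equivalent to
$$
\begin{aligned}
(1+\hat\Delta)p&=h,\\
R(1+\hat\Delta)h&=(B-B_c)w+(B-2R-2R^2)w^2-R(2w+w^2)h-R(1+R)w^3 .
\end{aligned}
$$
Set $B=B_c+\varepsilon^2\mu$, $p=\varepsilon P$, $h=\varepsilon^2H$ and $U=(P,H)$. Since $B_c-2R-2R^2=\varepsilon(1+R)$, we obtain $(1+\hat\Delta)U=\varepsilon f(U)$, where $f$ is a polynomial and
$$f(U)=(H,\ \mu P+2P^2-2PH-2P^3)+O(\varepsilon). \tag{2.1}$$

Let $\tilde\kappa=\kappa\sqrt{1+2\varepsilon\theta}$ and $(x,y,s)=(\kappa x_1,\kappa x_2,\tilde\kappa x_3)$. The parameters $\lambda=(\mu,\theta)$ will be unknowns. With $\Lambda=2+\partial_x^2+\partial_y^2$, the equation becomes
$$(\partial_s^2+\Lambda)U=2\varepsilon F,\qquad F=\frac{f(U)+\theta\Lambda U}{1+2\varepsilon\theta}. \tag{2.2}$$
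We consider functions that are even and $2\pi$-periodic in $x$ and $y$, and symmetric under $x\leftrightarrow y$. Equation (2.2) commutes with the body centering translation $\mathcal TU(x,y,s)=U(x+\pi,y+\pi,s+\pi)$.

The operator $\Lambda$ has the eigenvalues $2,1,0$ on
$$1,\qquad e_1=2(\cos x+\cos y),\qquad e_2=4\cos x\cos y,$$
and $\Lambda\le-2$ on the remaining modes. Accordingly, write
$$U=U_0+U_1e_1+\mathbf a\,e_2+\sqrt\varepsilon\,\mathbf d,\qquad F=F_0+F_1e_1+F_2e_2+F_d,$$
and define
$$\mathbf b=\tfrac12(U_1-i\partial_sU_1)e^{-is},\qquad \mathbf c=\tfrac12\big(U_0-\tfrac{i}{\sqrt2}\partial_sU_0\big)e^{-i\sqrt2s}.$$
Thus $U_1=\mathbf be^{is}+\text{c.c.}$ The amplitude $\mathbf c$ describes lamellas, which are also critical on $\Omega$. With $Z=\varepsilon(s+\sigma)$ and $'=\partial_Z$, equation (2.2) is exactly equivalent to
$$\tfrac\varepsilon2\mathbf a''=F_2,\quad i\mathbf b'=e^{-is}F_1,\quad i\sqrt2\,\mathbf c'=e^{-i\sqrt2s}F_0,\quad (1+\varepsilon^2\Lambda^{-1}\partial_Z^2)\mathbf d=2\sqrt\varepsilon\Lambda^{-1}F_d. \tag{2.3}$$
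We abbreviate this as $\mathcal AX=\mathcal N(X)$ for $X=(\mathbf a,\mathbf b,\mathbf c,\mathbf d)$. Then
$$\mathcal N=\bar{\mathcal N}(\mathbf a,\mathbf b,\mathbf c;\lambda)+\sum_{\omega\ne0}e^{i\omega s}Q_\omega(\mathbf a,\mathbf b,\mathbf c;\lambda)+O(\sqrt\varepsilon). \tag{2.4}$$
The sum is finite, and $\bar{\mathcal N}$ and the $Q_\omega$ are polynomials with no $\mathbf d$-component.

The nonzero quadratic, cubic and quartic cross-sectional averages of $e_1,e_2$ are
$$\langle e_1^2\rangle=\langle e_2^2\rangle=4,\quad \langle e_1^2e_2\rangle=8,\quad \langle e_1^4\rangle=\langle e_2^4\rangle=36,\quad \langle e_1^2e_2^2\rangle=24.$$
Write $\mathbf a=(a,\alpha)$, $\mathbf b=(b,g)$, and
$$\rho=|b|^2,\quad \bar bg=-J+iI,\quad K=|g|^2,\quad G=54\rho+36a^2-8a-\mu .$$
For $\mathbf c=0$, the averaged system $\mathcal AX=\bar{\mathcal N}$ reads
$$
\begin{aligned}
\tfrac\varepsilon2\mathbf a''&=(\alpha,\ \mu a+8\rho+8J-18a^3-72a\rho),\\
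i\mathbf b'&=\theta\mathbf b+(g,\ -Gb-4ag-4\alpha b).
\end{aligned}\tag{2.5}
$$
Since $\sqrt2$ is irrational, $\mathbf c=0$ is invariant for the averaged system, and the linearization in $\mathbf c=(c_1,c_2)$ decouples:
$$i\sqrt2\,\mathbf c'=2\theta\mathbf c+\big(c_2,\ -(24a^2+48\rho-\mu)c_1\big). \tag{2.6}$$
The terms $8J$ and $-4ag$ in (2.5) come from $-2PH$ in (2.1). They have the same order as the other terms, and are absent from the modulation equations of [UW20].

### 2.2 Steady solutions

For $\varepsilon=0$, the first line of (2.5) gives $\alpha=0$ and
$$\mu a+8\rho+8J-18a^3-72a\rho=0. \tag{2.7}$$
This determines $a$ locally wherever $M:=54a^2+72\rho-\mu>0$. The second line then becomes an ODE for $\mathbf b\in\mathbb C^2$, which we call the *reduced equation*. Direct differentiation gives
$$\rho'=2I,\quad I'=K+\rho G-4aJ,\quad J'=2a\rho',\quad K'=G\rho',\quad (\arg b)'=J/\rho-\theta, \tag{2.8}$$
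and by definition $I^2=\rho K-J^2$.

The backgrounds are the equilibria $\mathbf b=0$, $a=a_0$, where $a_0=0$ in case (h) and $a_0=\sqrt{\mu/18}$ in case (t). BCCs are equilibria with $b>0$, $g=-\theta b$ and
$$\mu a+8\rho(1+\theta)-18a^3-72a\rho=0,\qquad G-4a\theta+\theta^2=0. \tag{2.9}$$

Although the reduced equation is not of gradient form, (2.8) lets us integrate it. On orbits leaving the background, $a,J,K$ are functions of $(\rho,\mu)$, determined by (2.7) and
$$Ma_\rho=8-56a,\qquad a|_{\rho=0}=a_0,\qquad J=2\rho[a],\qquad K=\rho[G].$$
Here $[\phi]=\int_0^1\phi(t\rho)\,dt$. Consequently
$$\rho'^2=4\rho^2\Psi(\rho,\mu),\qquad \Psi=27\rho-\mu+[36a^2-8a]-4[a]^2. \tag{2.10}$$
For $a>0$, (2.7) gives $M=36a^2+8(\rho+J)/a$. Hence $M$ stays positive, and $a$ tends monotonically to $1/7$ as $\rho\to\infty$.

### 2.3 Maxwell points and their correction

Dropping $8J$ and $-4ag$ leaves the potential
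$$\mathcal F=\tfrac12\mu(a^2+2\rho)+8a\rho-\tfrac92a^4-36a^2\rho-27\rho^2,$$
which is the rescaled limit of the one in [UW20]. Its BCC critical points have $\rho=a^2$ and $\mu=90a^2-8a$. Their energy equals that of the background at $a=8/135$ in case (h), and at $a=(8+2\sqrt6)/45$ in case (t). This gives the Maxwell values in Table 1.

The correct condition for a front is instead a double zero of $\Psi$. We use the ranges
$$\text{(h)}\ \ -\tfrac14\le\mu\le-\tfrac{64}{405},\ \ 0\le a\le\tfrac3{40};\qquad \text{(t)}\ \ \tfrac{288}{49}\le\mu\le6,\ \ \tfrac12\le a\le a_0.$$
Let $\rho_1(\mu)$ be the value of $\rho$ at which $a=3/40$ or $a=1/2$, respectively.

**Lemma 2.1.** *In each case there is a unique $\mu_*$ in the range with $\min_{[0,\rho_1]}\Psi=0$. It lies in the interior, and the minimum is attained only at one point $\rho_*\in(0,\rho_1)$, where $\Psi_{\rho\rho}>0$ and $\Psi_\mu\neq0$. We set $a_*=a(\rho_*)$ and $\theta_*=2[a](\rho_*)$.*

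*Proof.* **Convexity.** Put $\Gamma=72a-8-8[a]$, where $[a]$ is held at its value at $\rho$. Differentiation and Jensen's inequality give
$$\Psi_{\rho\rho}\ge\int_0^1t^2\big(64a_\rho^2+\Gamma a_{\rho\rho}\big)(t\rho)\,dt,\qquad Ma_{\rho\rho}=-a_\rho(128+108aa_\rho).$$
In case (h), both $\Gamma$ and $a_{\rho\rho}$ are negative. In case (t), $\Gamma>0$, and $M\ge36a^2$ gives $108a|a_\rho|\le168-24/a<128$, so $a_{\rho\rho}>0$. Thus in both cases
$$\Psi_{\rho\rho}\ge\tfrac{64}3\min a_\rho^2>0.$$
In case (t) we also have $M(0)=2\mu\le12$ and $M_\rho\le72-1080/M$. Hence $M\le12$, $|a_\rho|\ge5/3$ and $\Psi_{\rho\rho}\ge1600/27$.

**Dependence on $\mu$.** From (2.7), $Ma_\mu=a+16\int_0^\rho a_\mu$, so $a_\mu\ge a/M$. Moreover $\Psi_\mu=-1+[\Gamma a_\mu]$. This is negative in case (h). In case (t) it is at least $-1+(64[a]^2-8[a])/12$, which is positive because $[a]>1/2$.

**The endpoint.** We have
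$$(\rho\Psi)_\rho=\gamma+(J/\rho-2a)^2,\qquad \gamma:=54\rho+32a^2-8a-\mu. \tag{2.11}$$
We claim that $\gamma(\rho_1)>0$. In case (h), $J\le2a\rho$ and (2.7) give
$$(8-56a)\rho\ge a(18a^2-\mu). \tag{2.12}$$
Thus $\rho_1>1/200$ and $\gamma(\rho_1)>0.27+0.18-0.6+0.158>0$.

In case (t), $|a_\rho|\ge5/3$ gives $J\ge\rho_1+\frac53\rho_1^2$ at $\rho_1$. By (2.7), $\mu\le\frac92+40\rho_1-\frac{80}3\rho_1^2$. Thus $\rho_1>0.034$ and $\gamma(\rho_1)\ge14\rho_1+\frac{80}3\rho_1^2-\frac12>0$.

In both cases it follows that a minimum of $\Psi$ with value zero cannot lie at $\rho_1$.

**Sign change in case (h).** At $\mu=-1/4$, (2.12) gives $\rho\ge a(1+7a)/32$. Hence $16\gamma\ge4-101a+701a^2>0$, and $\Psi>0$ by (2.11).

At $\mu=-64/405$, let $\tilde a(\rho)$ solve (2.7) without the term $8J$. Then $\tilde a<a$ for $\rho>0$. Since $G$ decreases in $a$ for $a\le1/9$,
$$\rho\Psi<\int_0^\rho G(\tilde a)\,d\rho=-\mathcal F(\tilde a,\rho).$$
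The right side vanishes at $\rho=(8/135)^2<\rho_1$, so $\min\Psi<0$.

**Sign change in case (t).** Here
$$\Psi(0)=14a_0^2-8a_0,\qquad \Psi_\rho(0)=27-\frac{(32a_0-4)(56a_0-8)}{36a_0^2}.$$
At $\mu=288/49$ these equal $0$ and $-13/6$, so $\min\Psi<0$. At $\mu=6$ they equal $14/3-8/\sqrt3>0.0478$ and $40/\sqrt3-229/9\in(-2.36,0)$. Hence
$$\Psi\ge0.0478-2.36^2\cdot\tfrac{27}{3200}>0.$$

In both cases $\min\Psi$ therefore vanishes at an interior value $\mu_*$, and there $\Psi(0)>0$. The minimizer is interior and, by convexity, unique. The fixed sign of $\Psi_\mu$ makes $\mu_*$ unique. ∎

The bounds on $\theta_*$ in Table 1 follow from the ranges of $a$.

Let $\lambda_*=(\mu_*,\theta_*)$. The equation $\rho'=2\rho\sqrt\Psi$ has an increasing solution $\rho_0(Z)$ from $0$ to $\rho_*$. Recover the other variables from (2.8), with $\arg b(+\infty)=0$. This gives a front $X_0=(\mathbf a_0,\mathbf b_0,0,0)$ that converges exponentially at both ends. Along it $M>0$. Also $24a^2+48\rho-\mu>0$, because $\mu<0$ in case (h) and $24a^2\ge6>\mu$ in case (t).

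**Lemma 2.2.**

*(i) The solution $(a_*,\rho_*)$ of (2.9) is nondegenerate. Thus the limits of $X_0$ extend to analytic families of equilibria $X_0^\pm(\lambda)$.*

*(ii) The reduced equation has two stable and two unstable real dimensions at $\mathbf b=0$. At $\mathbf b_0^+$ it has eigenvalues $0,0,\pm\nu$ with $\nu>0$.*

*(iii) Let $(\hat{\mathbf b},\hat\lambda)$ solve its linearization along the front. Suppose that $\hat{\mathbf b}\to0$ at $-\infty$, that $\hat{\mathbf b}\to\partial_\lambda\mathbf b_0^+\hat\lambda$ at $+\infty$, and that $\int e^{-Z^2}\hat\rho\,dZ=0$. Then $(\hat{\mathbf b},\hat\lambda)=0$.*

*Proof.* (i) At $\rho_*$ we have $\Gamma=72a-8-4\theta$ and
$$0<(\rho\Psi)_{\rho\rho}=54+\Gamma a_\rho-2(\theta-2a)^2/\rho.$$
Hence $54M>\Gamma(56a-8)$. The Jacobian of (2.9) in $(a,\rho)$ is therefore
$$-54M+\Gamma(72a-8-8\theta)<8\Gamma(2a-\theta)<0.$$
The last inequality holds since $\Gamma<0<2a-\theta$ in case (h), and both signs are reversed in case (t). The background is nondegenerate since $M>0$.

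(ii) At $\mathbf b=0$ the exponents are $i(2a_0-\theta)\pm\sqrt{\Psi(0)}$ and their conjugates. At $\mathbf b_0^+$ use the coordinates $(\rho,I,J,\arg b)$. The linearization conserves $\hat J-2a_*\hat\rho$, and $\arg b$ does not feed back. On $\hat J=2a_*\hat\rho$ it gives
$$\hat\rho''=\nu^2\hat\rho,\qquad \nu^2=2\rho_*^2\Psi_{\rho\rho}. \tag{2.13}$$

(iii) Let $\delta_J=\hat J-J_\rho\hat\rho-J_\mu\hat\mu$, and define $\delta_K$ likewise. By (2.7) and (2.8),
$$\delta_J'=16\rho_0'\delta_J/M,\qquad \delta_K'=8(72a-8)\rho_0'\delta_J/M.$$
Both quantities vanish at $-\infty$, and $\rho_0'$ is integrable, so they vanish identically. Hence
$$2I\hat I=(\rho^2\Psi)_\rho\hat\rho+\rho^2\Psi_\mu\hat\mu.$$
Letting $Z\to\infty$ gives $\hat\mu=0$. The same identity then makes $\hat\rho$ a multiple of $\rho_0'>0$, so $\hat\rho=0$ by the integral condition. Thus $\hat I=\hat J=0$. Since $J=\theta\rho$ on equilibria, $\hat\theta=0$. Finally, the variation of $\arg b$ is constant and vanishes at $+\infty$. ∎

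## 3 Results for the full system

### 3.1 BCCs, tubes, and the linearized front problem

**Lemma 3.1.** *For small $\varepsilon$ and $\lambda$ near $\lambda_*$, equation (2.2) has $\mathcal T$-invariant solutions $U^\pm$, analytic in $\lambda$. Here $U^+$ is even and $2\pi$-periodic in $s$, while $U^-$ is independent of $s$ and vanishes in case (h). Their coordinates satisfy $X^\pm=X_0^\pm(\lambda)+O(\sqrt\varepsilon)$ and $\partial_sX^\pm=O(\sqrt\varepsilon)$, uniformly in a fixed complex neighborhood of $\lambda_*$.*

*Proof.* Work with absolutely convergent cosine series in $(x,y,s)$. The symbol of $\partial_s^2+\Lambda$ is $2-j^2-k^2-l^2$, so its kernel is spanned by $e_2$ and $e_1\cos s$. On the complement, both $(\partial_s^2+\Lambda)^{-1}$ and $(\partial_s^2+\Lambda)^{-1}\Lambda$ are bounded. The complementary part of $U$ is therefore an analytic $O(\varepsilon)$ function of the kernel part.

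At $\varepsilon=0$, the remaining equations are the real equilibrium equations of (2.5). Lemma 2.2(i) and the implicit function theorem give $U^+$. The same argument for $s$-independent functions gives $U^-$. Invariance under $\mathcal T$ follows from uniqueness. ∎

We treat fronts and slabs together, on the interval $Z\le L$. For fronts $L=\infty$. For slabs $L=\varepsilon\sigma$, so that the interval ends at $s=0$. Let $\chi$ be smooth, with $\chi=0$ for $Z\le0$ and $\chi=1$ for $Z\ge1$. We seek
$$X=\chi X^++(1-\chi)X^-+V. \tag{3.1}$$

Fix $\eta>0$ such that $4\eta$ is below the modulus of every nonzero real part of an exponent, at either end, of the reduced equation and of (2.6). Set $\|Y\|=\sup e^{\eta|Z|}|Y|$; for $\mathbf d$-components we sum this norm over the Fourier coefficients in $(x,y)$. The norm $\|Y\|_*$ additionally contains $\sqrt\varepsilon\|Y'\|$ for the $\mathbf a,\mathbf b,\mathbf c$-components. Products satisfy the usual algebra estimates, uniformly in $\varepsilon$ and $L$.

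The interface position is fixed by the phase condition
$$\int_{-\infty}^Le^{-(Z+\zeta)^2}|b|^2\,dZ=\int_{\mathbb R}e^{-Z^2}\rho_0\,dZ, \tag{3.2}$$
where $\zeta=0$ unless stated otherwise. If $L<\infty$, we also require
$$V_{\mathbf a}'=0,\quad \operatorname{Im}V_{\mathbf b}=0,\quad \operatorname{Im}V_{\mathbf c}=0,\quad V_{\mathbf d}'=0,\quad \beta(V_{\mathbf b})=0\qquad\text{at }Z=L. \tag{3.3}$$
Here $\beta$ is the differential of $J-2a_*\rho$ at $\mathbf b_0^+(\lambda_*)$. The first four conditions say that $\partial_sU=0$ at $s=0$. The last one fixes $\theta$, which on a finite plateau would otherwise be redundant.

The model for our equation is
$$\mathcal G_0(V,\lambda)=\mathcal AV+\chi'\,(0,i\mathbf b_0^+(\lambda),0,0)-\bar{\mathcal N}\big(\chi X_0^++(1-\chi)X_0^-+V;\lambda\big),$$
supplemented by (3.2) with $X_0^\pm$ in place of $X^\pm$. Let $V_0=X_0-\chi X_0^+(\lambda_*)-(1-\chi)X_0^-(\lambda_*)$, and let $\mathcal L=D\mathcal G_0(V_0,\lambda_*)$.

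**Lemma 3.2.** *For small $\varepsilon$ and $L_0\le L\le\infty$, with $L_0$ large, the problem $\mathcal L(V,\hat\lambda)=(Y,y_0)$ with (3.3) has a unique solution, and*
$$\|V\|_*+|\hat\lambda|\le C(\|Y\|+|y_0|).$$
*If $\omega\ne0$ and $Y$ has no $\mathbf d$-component, then for the right side $(e^{i\omega s}Y,0)$ the bound improves to $C_\omega\sqrt\varepsilon\|Y\|_*$. The constants are independent of $\varepsilon,L,\sigma$.*

*Proof.* **Elimination of $\mathbf d$ and $\mathbf a$.** The $\mathbf d$-equation decouples. After even reflection at $L$, each Fourier coefficient is obtained by convolution with a probability density of width at most $\varepsilon$.

The $\mathbf a$-equation involves
$$S=\tfrac\varepsilon2\partial_Z^2-\mathsf N(Z),\qquad \mathsf N=\begin{pmatrix}0&1\\-M&0\end{pmatrix}.$$
For frozen $Z$, its symbol has determinant $\varepsilon^2\xi^4/4+M\ge\inf M>0$. Its Green's function, and $\sqrt\varepsilon$ times the derivative, are therefore bounded by $C\varepsilon^{-1/2}e^{-c|Z|/\sqrt\varepsilon}$. Since $\mathsf N$ is Lipschitz, also after reflection at $L$, these Green's functions invert $S$ up to $O(\sqrt\varepsilon)$. Thus $\|S^{-1}Y\|_*\le C\|Y\|$.

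Applying $S$ to a mollification of $\mathsf N^{-1}Y$ on the scale $\sqrt\varepsilon$ gives
$$\|S^{-1}Y+\mathsf N^{-1}Y\|\le C\sqrt\varepsilon(\|Y\|+\|Y'\|).$$
Hence eliminating $V_{\mathbf a}$ leaves the linearized reduced equation and (2.6), up to an operator of norm $O(\sqrt\varepsilon)$ from weighted $C^1$ to weighted $C^0$. It suffices to invert this $\varepsilon$-independent problem.

**The case $L=\infty$.** By Lemma 2.2(ii) and the Fredholm theory of asymptotically hyperbolic ODEs [Pal84], the weighted operator on $V_{\mathbf b}$ has index $2+1-4=-1$. Adding two parameters and one phase condition gives index zero. The kernel is trivial by Lemma 2.2(iii).

After removing the factor $e^{-i\sqrt2\theta Z}$, equation (2.6) becomes $2c_1''=(24a^2+48\rho-\mu)c_1$. The coefficient is positive, so this part is invertible too.

**The case $L<\infty$.** Let $E^{cu}$ be the center-unstable subspace of the $(\mathbf b,\mathbf c)$-system at $+\infty$. It has real dimension $3+2$. We claim that the five conditions on $V_{\mathbf b},V_{\mathbf c}$ in (3.3) are independent on $E^{cu}$.

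For $\mathbf b$, they imply $\hat I=0$ and $\hat J=2a_*\hat\rho$, with no variation of $\arg b$. By (2.13), nonzero data of this kind produce a multiple of $\cosh\nu(Z-L)$, which has a stable component. For $\mathbf c$, unstable vectors have $c_2=i\nu_0c_1$ with $\nu_0>0$, so both components are real only if they vanish. This proves the claim.

Extend the right side and solve on $\mathbb R$. For data of unit size, the mismatch in (3.3) is $O(e^{-\eta L})$. By roughness of dichotomies and the claim, we can remove it with a homogeneous solution bounded on $[0,L]$ by $Ce^{-\eta L}e^{\eta(L-Z)/2}$. Multiplying this correction by $\chi$ leaves a residual $O(e^{-\eta L/2})$. A Neumann series gives a uniformly bounded right inverse. It is an inverse because the index is zero: the homogeneous problem on $(-\infty,L]$ has $2+2+2$ free parameters, and we impose six conditions.

**Oscillating right sides.** For the $\mathbf b$-equation use the approximate solution $-\varepsilon\omega^{-1}e^{i\omega s}Y$, and likewise for $\mathbf c$. Correct its $O(\varepsilon)$ boundary mismatch on $[L-1,L]$. For the $\mathbf a$-equation use $(\frac\varepsilon2\partial_Z^2-1)^{-1}(e^{i\omega s}Y)$ with the Neumann condition. One integration by parts in its Green's formula gains a factor $\varepsilon$ from the exponential and loses at most $\varepsilon^{-1/2}$.

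These approximate solutions have $*$-norm and residual $O(\sqrt\varepsilon\|Y\|_*)$. The first estimate finishes the proof. ∎

### 3.2 Fronts and localized BCCs

*Proof of Theorem 1.1(a)–(c).* Since $X^\pm$ are exact solutions, inserting (3.1) into (2.3) gives
$$\mathcal AV+[\mathcal A,\chi](X^+-X^-)-\big\{\mathcal N(X)-\chi\mathcal N(X^+)-(1-\chi)\mathcal N(X^-)\big\}=0. \tag{3.4}$$
The expression in braces vanishes if $V=0$ and $\chi\in\{0,1\}$. Replacing $X^\pm$ by $X_0^\pm$ in it therefore costs $O(\sqrt\varepsilon)$ in the weighted norm.

By (2.4) and Lemma 3.1, the system (3.4), (3.2) thus has the form $\mathcal G_0+\mathcal R=0$. On a fixed ball, $\mathcal R$ consists of terms of norm $O(\sqrt\varepsilon+|\zeta|)$ and finitely many terms $e^{i\omega s}Y_\omega$ with $\|Y_\omega\|_*\le C$. These bounds also hold for complex $\zeta$ and complexified $(V,\lambda)$. By Lemma 3.2 and Cauchy's estimate, $\mathcal L^{-1}\mathcal R$ and its derivative are $O(\sqrt\varepsilon+|\zeta|)$ on a smaller ball.

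Furthermore, $D\mathcal G_0$ is uniformly Lipschitz. After cutting off $V_0$ near $L$, we have $\mathcal G_0(V_0,\lambda_*)=O(\varepsilon+e^{-\eta L})$. Hence
$$\mathrm{id}-\mathcal L^{-1}(\mathcal G_0+\mathcal R)$$
is a contraction on a ball of fixed radius around $(V_0,\lambda_*)$, provided $\varepsilon\le\varepsilon_0$, $L\ge L_0$ and $|\zeta|\le\zeta_0$. Its fixed point is holomorphic in $\zeta$ and satisfies
$$\|V-V_0\|_*+|\lambda-\lambda_*|\le C(\sqrt\varepsilon+|\zeta|+e^{-\eta L}). \tag{3.5}$$
By elliptic regularity, the resulting $U$ is a smooth solution of (2.2).

**Fronts.** For $L=\infty$ and $\zeta=0$ we obtain fronts $U_\sigma$ with parameters $\lambda_\infty(\sigma)=(\mu_\infty,\theta_\infty)(\sigma)$. The expansions in (a) follow from (3.5). Uniqueness gives $U_{\sigma+\pi}=\mathcal TU_\sigma$, so $\lambda_\infty$ is $\pi$-periodic.

**Analyticity and width.** Let $\zeta$ be real and small. As a function of $s$, the solution for $(\sigma+\zeta/\varepsilon,0)$ solves the problem for $(\sigma,\zeta)$, and by (3.5) it lies in the ball of uniqueness for that problem. The two solutions therefore coincide. This holds for finite $L$ too, since the $s$-interval does not change. Thus both families are analytic in $\sigma$.

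In particular, after decreasing $\zeta_0$, the function $\lambda_\infty$ extends to a bounded holomorphic function on $|\operatorname{Im}\sigma|<\zeta_0/\varepsilon$. Its $l$-th Fourier coefficient is therefore $O(e^{-2|l|\zeta_0/\varepsilon})$, which gives the bound on $W$.

**Slabs.** For $L=\varepsilon\sigma$, even reflection at $s=0$ gives the slabs. The construction also works with $2\eta$ in place of $\eta$, so the core $V$ of the front $U_\sigma$ is $O(e^{-2\eta|Z|})$. Cut this core off on $[L-2,L-1]$. The result satisfies (3.3), and solves the slab problem up to a residual of weighted norm $O(e^{-\eta L})$. The derivatives in the commutator are controlled by (2.3). By the contraction estimate, the slab and the front differ in $(V,\lambda)$ by $O(e^{-\eta L})$. This proves (b).

If $W>0$, then for large $\sigma$ the analytic function $B(\sigma)$ comes arbitrarily close to both extreme values of $B_\infty$ in every period. This gives the folds and the multiplicity in (c). ∎

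### 3.3 Snaking for generic kinetics

*Proof of Theorem 1.1(d).* Fix a small $\varepsilon$. The change of variables from $u$ to $U$ is affine, so $q$ adds a polynomial to $f$. For small $q$, Lemma 3.1 and the contraction persist, uniformly in $\sigma$ and analytically in $q$. The set where $W=0$ is the common zero set of the analytic functions $B_\infty(\sigma;q)-B_\infty(0;q)$. It suffices to show that for some $n$ these do not all vanish identically.

Suppose that they do for every $n$. Then $\mu_\infty$ is constant at $q=0$, and its derivative $\mathcal M_\sigma(q)$ in any polynomial direction is independent of $\sigma$. From now on we regard $q$ as a function of $U$ added to $f$. We show that an adjoint solution must then vanish along an edge of $\Omega$, and that this is impossible for small $\varepsilon$.

**Step 1: the adjoint solution.** Add a compactly supported source $Y$ to $f$, and write the first-order change of $\mu$ as
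$$m_\sigma(Y)=\int\langle\psi_\sigma\cdot Y\rangle\,dZ.$$
This defines a distribution $\psi_\sigma$, and §3.2 gives $|m_\sigma(Y)|\le C\|Y\|$ uniformly in $\varepsilon$.

The $\zeta$-derivative of the front solves the linearized problem with $\hat\mu=0$, and with a nonzero right side only in the phase condition. Hence $\hat\mu$ never depends on that datum. It follows that $m_\sigma$ annihilates the images of test functions under the linearization of (2.2). This means that
$$\big((1+2\varepsilon\theta)\partial_s^2+\Lambda\big)\psi_\sigma=2\varepsilon Df(U_\sigma)^T\psi_\sigma. \tag{3.6}$$
Smooth solutions of analytic elliptic systems are analytic [Mor58]. Thus $U_\sigma$ and $\psi_\sigma$ are real analytic. Since $U_\sigma$ is holomorphic in $\sigma$, the same theorem, applied after adding the Laplacian in $\sigma$, gives joint analyticity in $(x,y,s,\sigma)$.

The polynomial $q$ enters $\mathcal M_\sigma$ only through $q(U^\pm)$ and $q(U_\sigma)-\chi q(U^+)-(1-\chi)q(U^-)$. The core decays together with all its derivatives, so $\mathcal M_\sigma$ is continuous in a $C^k$ norm of $q$ on a large ball. It therefore extends to smooth $q$, and remains independent of $\sigma$. If $q$ vanishes near the ranges of $U^\pm$, then
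$$\mathcal M_\sigma(q)=m_\sigma(q(U_\sigma)). \tag{3.7}$$

**Step 2: a maximum inside the interface.** Let $\ell_t(U)=H+tP$. On the profile given by $X_0$,
$$\ell_{\theta_*}=\theta_*a\,e_2+\big((g+\theta_*b)e^{is}+\text{c.c.}\big)e_1 .$$
For frozen $Z$, its maximum over $(x,y,s)$ is
$$E(Z)=4\theta_*a+8|g+\theta_*b|\ge4\theta_*a+8\sqrt{\rho\Psi}.$$
The maximizers are nondegenerate. They lie alternately on the edges $x=y=0$ and $x=y=\pi$, at distance $\pi$ in $s$.

We claim that $\max E>E(\pm\infty)$. In case (t), the larger limit is $4\theta_*a_0$, and it is exceeded for small $\rho$ because $a-a_0=O(\rho)$. In case (h), the larger limit is $4\theta_*a_*<8(3/40)^2=0.045$. Here $\Psi_\rho(0)=27-32/|\mu_*|>-176$, so convexity gives $\Psi\ge|\mu_*|-176\rho$. Hence
$$\max 8\sqrt{\rho\Psi}\ge4|\mu_*|/\sqrt{176}>0.047,$$
which proves the claim. Choose $T$ with $\sup_{|Z|\ge T-1}E<\max E$.

**Step 3: $\psi_\sigma$ vanishes on an edge.** By (3.5) and elliptic estimates, $U_\sigma$ is uniformly $C^2$-close to the limit profile. Following one of the nondegenerate local maxima of $\ell_{\theta_*}(U_\sigma)$ gives an analytic function
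$$E_\varepsilon(\sigma)=E(\varepsilon\sigma)+o(1),\qquad |\varepsilon\sigma|\le3T.$$
By the symmetry $\mathcal T$, the global maximum is the largest of the values $E_\varepsilon(\sigma+l\pi)$ with $|\varepsilon(\sigma+l\pi)|\le T$.

By the choice of $T$, the function $E_\varepsilon$ is not constant and has no period of length at most $2T/\varepsilon$. By analyticity, the global maximizer is therefore unique for all but countably many $\sigma$. The maximal value is continuous in $\sigma$, and it is not constant, since $E_\varepsilon$ takes each value only finitely often.

Choose $\sigma$ with a unique maximizer, and $\sigma'$ with a smaller maximal value. Replacing $\sigma$ by $\sigma+\pi$ if necessary, we may assume that the maximizer lies on $x=y=0$. These properties persist for $\ell_t$ with $t$ near $\theta_*$.

Take $q=q_0(\ell_t(U))\,e$ with $e\in\mathbb R^2$. Let $q_0\ge0$ be positive at $\max\ell_t(U_\sigma)$ and supported close to that value. Then $q$ vanishes near the ranges of $U_{\sigma'}$ and of all far fields. By (3.7),
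$$m_\sigma(q(U_\sigma))=\mathcal M_{\sigma'}(q)=0.$$
Shrinking the support of $q_0$ shows that $\psi_\sigma=0$ at the maximizer.

The maximizer moves with $t$. Otherwise $P_s=H_s=0$ there, which is impossible for small $\varepsilon$: since $I>0$, the numbers $b$ and $g$ are linearly independent over $\mathbb R$. Thus $\psi_\sigma$ vanishes on an interval of the edge, and by analyticity on the whole edge.

**Step 4: contradiction.** Write $\psi_\sigma=\sum\psi_{jk}e^{i(jx+ky)}$ and $\|\psi\|_1=\int e^{-\eta|Z|}|\psi|\,dZ$. Step 1 gives $\|\psi_{jk}\|_1\le C$. The Fourier coefficients of $Df(U_\sigma)$ decay faster than any power, uniformly in $\varepsilon$. Solving (3.6) for $\psi_{jk}$ and iterating once yields
$$\|\psi_{jk}\|_1\le C\varepsilon(j^2+k^2)^{-2}\qquad\text{for }j^2+k^2>2.$$
Since $\psi_\sigma=0$ on the edge, it follows that $\|\psi_{00}+4\psi_{10}+4\psi_{11}\|_1\le C\varepsilon$. For fixed $\varphi\in C_c^\infty(\mathbb R,\mathbb C^2)$, the source
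$$Y=(\varphi(Z)e^{is}+\text{c.c.})(1+e_1+e_2)$$
therefore satisfies $m_\sigma(Y)=O(\varepsilon)$.

On the other hand, the only non-oscillating contribution of $Y$ to (2.3) is $\varphi$, in the $\mathbf b$-equation. By Lemma 3.2 and (3.5),
$$m_\sigma(Y)=m^0(\varphi)+O(\sqrt\varepsilon),$$
where $m^0(\varphi)$ is the value of $\hat\mu$ in the linearized reduced problem with source $\varphi$. By translation invariance, this value too is independent of the phase datum.

The source generated by $V=0$, $\hat\lambda=(1,0)$ has $m^0=1$. It decays faster than the weight, so it is a limit of test functions. We can thus fix $\varphi$, independently of $\varepsilon$, with $m^0(\varphi)\ne0$. For small $\varepsilon$ this is a contradiction. ∎

## 4 Discussion

We have constructed both kinds of steady BCC fronts reported in [UW20], together with the associated slabs of every sufficiently large length. The proof also identifies a leading-order effect that the gradient amplitude system misses. By Table 1, fronts to $u^*$ lie below the Maxwell point and fronts to tubes lie above it. In both cases the shift has the same order $\varepsilon^2$ as the distance from onset, and the BCCs are compressed in $x_3$.

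These signs agree with the snakes found in [UW20] at $R=0.52$ and $R=0.75$, and with the ratios $\tilde\kappa/\kappa=9/8$ and $3/2$ reported there. Their snake at $R=0.4$ lies on the other side of the Maxwell point. Since we give no explicit $\varepsilon_0$, the comparison is only qualitative.

The main remaining question is whether $W>0$ for the unperturbed kinetics. We expect that this requires showing that a Stokes constant is nonzero. We have also not addressed the stability of the solutions, or other orientations of the interface.

## References

[BDL25] J. B. van den Berg, G. W. Duchesne, J.-P. Lessard. From heteroclinic loops to homoclinic snaking in reversible systems: rigorous forcing through computer-assisted proofs. arXiv:2507.16798.

[BDLM15] J. B. van den Berg, A. Deschênes, J.-P. Lessard, J. D. Mireles James. Stationary coexistence of hexagons and rolls via rigorous computations. SIAM J. Appl. Dyn. Syst. 14 (2015).

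[BHL26] J. J. Bramburger, D. J. Hill, D. J. B. Lloyd. Localized patterns. SIAM Rev. 68 (2026), 217–292.

[BKLSW09] M. Beck, J. Knobloch, D. J. B. Lloyd, B. Sandstede, T. Wagenknecht. Snakes, ladders, and isolas of localized patterns. SIAM J. Math. Anal. 41 (2009).

[CaK99] T. K. Callahan, E. Knobloch. Pattern formation in three-dimensional reaction–diffusion systems. Physica D 132 (1999).

[CK09] S. J. Chapman, G. Kozyreff. Exponential asymptotics of localised patterns and snaking bifurcation diagrams. Physica D 238 (2009).

[DSSS03] A. Doelman, B. Sandstede, A. Scheel, G. Schneider. Propagation of hexagonal patterns near onset. European J. Appl. Math. 14 (2003).

[FS96] B. Fiedler, J. Scheurle. Discretization of homoclinic orbits, rapid forcing and "invisible" chaos. Mem. Amer. Math. Soc. 119, no. 570 (1996).

[HJ26] B. Hilder, J. Jansen. Slow-moving pattern interfaces in general directions for a two-dimensional Swift–Hohenberg-type equation. arXiv:2604.09530.

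[KC13] G. Kozyreff, S. J. Chapman. Analytical results for front pinning between an hexagonal pattern and a uniform state in pattern-formation systems. Phys. Rev. Lett. 111 (2013), 054501.

[LS17] D. J. B. Lloyd, A. Scheel. Continuation and bifurcation of grain boundaries in the Swift–Hohenberg equation. SIAM J. Appl. Dyn. Syst. 16 (2017).

[Mor58] C. B. Morrey. On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations, I. Amer. J. Math. 80 (1958).

[Pal84] K. J. Palmer. Exponential dichotomies and transversal homoclinic points. J. Differential Equations 55 (1984).

[PP01] B. Peña, C. Pérez-García. Stability of Turing patterns in the Brusselator model. Phys. Rev. E 64 (2001), 056213.

[San25] B. Sandstede. Branches of localized patterned states. arXiv:2507.12277.

[UW20] H. Uecker, D. Wetzel. Snaking branches of planar BCC fronts in the 3D Brusselator. Physica D 406 (2020); arXiv:1906.10446.
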